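\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lp}{\mathrm{lp}}

\title{A 2-Approximation for Unsplittable Vehicle Routing with\\ Equidistant Clients and for Capacitated Cycle Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The \emph{Unsplittable Capacitated Vehicle Routing Problem (UCVRP)} asks for cheapest depot routes that serve clients in a metric space, with each demand carried whole by one vehicle of unit capacity. The best published approximation ratio is $5/2$, while unit demands admit ratio $2$. It is natural to ask whether unsplittable demands admit ratio $2$ as well.

We show that they do when all clients are equally far from the depot and the metric among them is arbitrary. This case contains bin packing and the metric Hamiltonian path problem. The algorithm is deterministic and takes $O(n^2)$ time. Its guarantee is relative to the capacity-cut relaxation, and it follows that this relaxation and the route relaxation both have integrality gap exactly $2$ on these instances. We also give an $O(n^2)$-time $2$-approximation for \emph{capacitated cycle covering}, improving the ratio $2+2/7$ of Traub and Tr\"obst.

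The question for arbitrary depot distances is not settled here. For such instances we obtain a ratio that tends to $2$ as the clients of each optimal route become equidistant from the depot.
\end{abstract}

\section{Introduction}

An instance of UCVRP has a depot $r$, a set $V$ of $n$ clients with demands $d_v\in(0,1]$, and a symmetric metric $c$ on $V\cup\{r\}$. A solution partitions the clients into routes of demand at most one, each leaving from $r$ and returning to it. We write $\opt$ for the least total length.

Altinkemer and Gavish~\cite{AG} cut a traveling salesman tour into feasible segments and obtained ratio $7/2$. After improvements by Blauth, Traub, and Vygen~\cite{BTV} and by Friggstad et al.~\cite{FMRS}, Zhao and Xiao~\cite{ZX} built the tour by weighted matroid parity. This gave ratio $2$ for unit or splittable demands and $2+\ln2+\varepsilon$ for UCVRP. Wang~\cite{Wang} then reached $5/2$.

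A ratio of $2$ for UCVRP has to absorb two losses. Doubling a tree loses a factor of two in the travel between clients. Cutting a tour may leave vehicles half empty, which loses a factor of two in the travel to and from the depot. We show that the two losses can be charged to disjoint parts of one lower bound when the clients are \emph{equidistant}, that is, when $c(r,v)$ is the same for all $v\in V$.

\begin{theorem}[Main result]\label{thm:main}
Algorithm~1 is a deterministic $2$-approximation for UCVRP with equidistant clients, and it runs in $O(n^2)$ time. Its cost is at most twice the value of the capacity-cut relaxation \eqref{eq:cutlp}. On these instances, the integrality gaps of \eqref{eq:cutlp} and of the route relaxation \eqref{eq:routelp} are both exactly $2$.
\end{theorem}

The theorem also holds if each vehicle has a common fixed charge.

In the \emph{capacitated cycle covering problem (CCCP)} there is no depot. The clients are partitioned into cycles of demand at most one, and each cycle costs its length plus an opening cost $\gamma$.

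\begin{theorem}\label{thm:cccp}
The algorithm in Appendix~\ref{app:cccp} is a deterministic $2$-approximation for CCCP, and it runs in $O(n^2)$ time. The route relaxation of CCCP has integrality gap exactly $2$.
\end{theorem}

For general instances, let $\sigma(R)$ be the natural logarithm of the ratio between the largest and smallest depot distances of clients on a route $R$. Clients at distance zero from the depot are served for free, so we assume there are none.

\begin{theorem}\label{thm:general}
There is a deterministic $O(n^4)$-time algorithm for UCVRP whose cost is at most
\[
2e^{w}\sum_{R\in\mathcal T}\Bigl(1+\frac{\sigma(R)}{w}\Bigr)c(R)
\]
for every feasible solution $\mathcal T$ and every $w>0$. Its cost is also at most $2\Gamma\,\opt$, where $\Gamma=\max_vc(r,v)/\min_vc(r,v)$.
\end{theorem}

Thus the ratio is $2+O(\sqrt\sigma)$ whenever the cost-weighted average of $\sigma(R)$ over an optimal solution is at most $\sigma\le1$. These results fall short of a $2$-approximation for all instances, and they do not improve the worst-case ratio of general UCVRP.

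\subsection{Related work}

The closest earlier work is that of Traub and Tr\"obst~\cite{TT}. They obtained ratio $2+2/7$ for CCCP by computing a forest greedily, splitting its trees, and doubling the pieces. They compare with a polymatroid relaxation of covering by trees, and they show that this relaxation cannot certify ratio $2$. We follow the same outline with a different forest and a different lower bound.

Our forest is the greedy forest of Imieli\'nska, Kalantari, and Khachiyan~\cite{IKK}, also studied by Goemans and Williamson~\cite{GW}, with a demand threshold of $1/2$ and a cap on edge costs. The lower bound is a moat packing in the sense of J\"unger and Pulleyblank~\cite{JP}. Labb\'e, Laporte, and Mercure~\cite{LLM} used the same threshold $1/2$ in their $2$-approximation for UCVRP on trees. Cutting a tour along a shifted demand grid is standard; see~\cite{AG,FMRS}.

Both of our problems become bin packing when all clients are colocated. Hence neither has a ratio below $3/2$ unless $\mathrm P=\mathrm{NP}$.

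\subsection{Our approach}

For a threshold $t$, join two clients if their distance is at most $t$. Each resulting component $C$ is visited by at least $\max\{1,d(C)\}$ routes, where $d(C)$ is its demand. Integrating these counts over $t$ gives a lower bound $\Lambda$ on $\opt$.

Call a component \emph{light} if its demand is below $1/2$, and \emph{heavy} otherwise. The algorithm buys an edge only when it extends a light tree. The light components' share of $2\Lambda$ therefore pays for doubling the forest, and the heavy components' share is left to pay for vehicles.

That share is smaller than the usual charge for cutting a tour, because a client contributes to it only after its component becomes heavy. We recover the difference by choosing where to cut. If a client's component stays light until threshold $\tau$, then all edges leaving that light component cost at least $\tau$. Cutting the tour only at such edges saves at least $\tau$ on each cut, which is the missing amount. Finally, we open each tour at a point where its first vehicle is paid for by its first half unit of demand.

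\section{Preliminaries}

\subsection{Problem and notation}

Distinct clients may have distance zero. Demands and distances are rational, and running times count arithmetic operations. We write $d(S)=\sum_{v\in S}d_v$, and $c(H)$ for the total edge cost of a forest or a walk $H$. A client is \emph{big} if $d_v\ge1/2$. A set or a tree is \emph{light} if its demand is less than $1/2$, and \emph{heavy} otherwise.

\begin{definition}\label{def:uniform}
A \emph{uniform instance} consists of clients $V$, a metric $c$ on $V$, demands $d_v\in(0,1]$, and a number $\gamma>0$. A route is a sequence $R=(v_1,\dots,v_j)$ of distinct clients of total demand at most one. Its cost is
\[
\mathrm{cost}(R)=\gamma+\sum_{i=1}^{j-1}c(v_i,v_{i+1}).
\]
We seek routes of least total cost whose client sets partition $V$.
\end{definition}

UCVRP with all clients at depot distance $\rho>0$ is the case $\gamma=2\rho$. A fixed charge per vehicle is added to $\gamma$. If $\rho=0$ and there is no charge, singleton routes cost nothing.

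Put $c(r,v)=\gamma/2$ for all $v\in V$. For $S\subseteq V$, let $\delta(S)$ be the set of edges on $V\cup\{r\}$ with exactly one end in $S$. The \emph{capacity-cut relaxation} is
\begin{equation}\label{eq:cutlp}
\lp=\min\Bigl\{\sum_ec(e)x_e:\ x\ge0,\quad x(\delta(S))\ge2\max\{1,d(S)\}\ \text{ for all }\varnothing\ne S\subseteq V\Bigr\}.
\end{equation}
The \emph{route relaxation} has one variable for each route:
\begin{equation}\label{eq:routelp}
\min\Bigl\{\sum_R\mathrm{cost}(R)\,y_R:\ y\ge0,\quad\sum_{R\ni v}y_R\ge1\ \text{ for all }v\in V\Bigr\}.
\end{equation}

In a solution $y$ of \eqref{eq:routelp}, the routes meeting a nonempty set $S$ have total weight at least $\max\{1,d(S)\}$. Each of them, closed at the depot, crosses $\delta(S)$ at least twice. Summing their edge multiplicities with weights $y_R$ gives a solution of \eqref{eq:cutlp} of the same cost. Hence the value of \eqref{eq:routelp} lies between $\lp$ and $\opt$.

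\subsection{Threshold components}

For $t\ge0$, let $G_t$ be the graph on $V$ whose edges are the pairs of cost at most $t$. Let $\mathcal C_t$ be its set of components, and let $\lambda(t)$ be the number of light components. Define
\[
\Lambda=\int_0^\gamma\sum_{C\in\mathcal C_t}\max\{1,d(C)\}\,dt.
\]

\begin{lemma}\label{lem:lower}
$\Lambda\le\lp$.
\end{lemma}

\begin{proof}
Let $x$ be feasible for \eqref{eq:cutlp}. A depot edge leaves exactly one component of $G_t$. An edge between clients leaves either none or two, and it leaves two only if its cost exceeds $t$. Therefore
\[
2\sum_{C\in\mathcal C_t}\max\{1,d(C)\}
\le\sum_{C\in\mathcal C_t}x(\delta(C))
\le\sum_{v\in V}x_{rv}+2\sum_{\substack{\{u,v\}\subseteq V\\c(u,v)>t}}x_{uv}.
\]
Integrate over $0\le t\le\gamma$. Each $x_{rv}$ receives coefficient $\gamma=2c(r,v)$, and each $x_{uv}$ receives coefficient at most $2c(u,v)$.
\end{proof}

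For a client $v$, let $\tau_v$ be the least $t$ at which its component in $G_t$ is heavy. Set $\tau_v=\gamma$ if there is no such $t$ below $\gamma$. For $0\le t<\gamma$, the component of $v$ is heavy exactly when $t\ge\tau_v$. Separating the light and heavy terms of $\Lambda$ gives
\begin{equation}\label{eq:split}
\Lambda\ge\int_0^\gamma\lambda(t)\,dt+\sum_{v\in V}d_v(\gamma-\tau_v).
\end{equation}
The first term will pay for the forest, and the second for the vehicles.

\section{The algorithm}

\subsection{Main algorithm}

For $L>0$, the procedure $\textsc{Forest}(L)$ starts from the forest $F$ on $V$ with no edges. It scans the edges of cost less than $L$ in a minimum spanning tree of $V$, in nondecreasing order of cost. It adds an edge to $F$ if at least one of the two trees that the edge joins is light.

\medskip
\noindent\textbf{Algorithm 1.} Compute $F=\textsc{Forest}(\gamma)$. Then do the following for each tree $K$ of $F$.
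\begin{enumerate}
\item Double $K$ and shortcut an Euler tour. This gives a cyclic order $Z_K$ of its clients with $c(Z_K)\le2c(K)$.
\item If $K$ contains a big client, open $Z_K$ just before that client. Otherwise open it at a longest edge. Let $v_1,\dots,v_\ell$ be the resulting order.
\item Output a cheapest partition of this order into consecutive routes of demand at most one.
\end{enumerate}
A cyclic order of two clients uses their edge twice. A cyclic order of one client has length zero.

\subsection{The forest}

\begin{lemma}\label{lem:forest}
Let $F=\textsc{Forest}(L)$, and let $\lambda_F$ be its number of light trees. Every tree of $F$ contains at most one big client, and
\[
c(F)+L\lambda_F\le\int_0^L\lambda(t)\,dt.
\]
\end{lemma}

\begin{proof}
A tree with a big client is heavy, and two heavy trees are never joined. This proves the first statement.

Fix $0\le t<L$, and consider the forest after all spanning tree edges of cost at most $t$ have been scanned. We claim that each light tree $K$ at this moment is a component of $G_t$. It is connected in $G_t$. If an edge of $G_t$ left $K$, then some edge of the minimum spanning tree, of cost at most $t$, would also leave $K$. When that edge was scanned, one of its ends lay in a tree contained in $K$. That tree was light, so the edge would have been added, a contradiction.

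There are thus at most $\lambda(t)$ light trees at this moment. Each edge added later lowers their number by at least one. Hence
\[
|\{e\in F:c(e)>t\}|+\lambda_F\le\lambda(t).
\]
All edges of $F$ cost less than $L$, so integrating over $0\le t<L$ proves the inequality.
\end{proof}

\subsection{Tour partitioning}

Step~3 is a dynamic program. Set $q[0]=0$ and
\begin{equation}\label{eq:dp}
q[i]=\min\Bigl\{q[j]+\gamma+\sum_{s=j+1}^{i-1}c(v_s,v_{s+1}):\ 0\le j<i,\ \sum_{s=j+1}^id_{v_s}\le1\Bigr\}.
\end{equation}
Then $q[\ell]$ is the cost of a cheapest consecutive partition. With prefix sums, it can be found in $O(\ell^2)$ time.

\section{Cost analysis}

We bound $q[\ell]$ by exhibiting a random feasible partition. The clusters and the randomness in this section are used only in the analysis.

\subsection{Clusters}

If $\tau_v=0$, let $Q(v)=\{v\}$. Otherwise, let $Q(v)$ be the component of $v$ in the graph of edges of cost strictly less than $\tau_v$. We call these sets \emph{clusters}.

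\begin{lemma}\label{lem:cluster}
The clusters have the following properties.
\begin{enumerate}
\item[(i)] They partition $V$, and $\tau$ is constant on each of them.
\item[(ii)] A big client $v$ has $\tau_v=0$ and forms a cluster by itself. Every other cluster is light.
\item[(iii)] If $u\notin Q(v)$, then $c(u,v)\ge\tau_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\tau_v>0$. Choose $t\in[0,\tau_v)$ such that no edge cost lies strictly between $t$ and $\tau_v$. Then $Q(v)$ is a light component of $G_s$ for every $s\in[t,\tau_v)$. Any $u\in Q(v)$ therefore lies in a light component for all $s<\tau_v$, and it shares the component of $v$ for all $s\ge\tau_v$. Hence $\tau_u=\tau_v$ and $Q(u)=Q(v)$.

This proves (i) and shows that clusters with $\tau>0$ are light. A big client has a heavy component already at $t=0$, and all clusters with $\tau=0$ are singletons, which gives (ii). Part (iii) holds by the definition of $Q(v)$.
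\end{proof}

\subsection{Partitioning a heavy tree}

The usual grid argument charges $2d_v\gamma$ to client $v$ and pays separately for the first vehicle. The next lemma lowers the charge by $2d_v\tau_v$ and needs no separate payment.

\begin{lemma}\label{lem:partition}
The routes that Algorithm~1 outputs for a heavy tree $K$ cost at most
\[
2c(K)+2\sum_{v\in K}d_v(\gamma-\tau_v).
\]
\end{lemma}

\begin{proof}
We group the order into blocks and cut only between blocks. The first half unit of demand pays for opening the tour. The remaining demand pays for the cuts.

Let $e_0$ be the edge deleted in Step~2, with $c(e_0)=0$ if $\ell=1$. Cutting the order $v_1,\dots,v_\ell$ at a set $J$ of its edges gives routes of total cost
\begin{equation}\label{eq:cuts}
c(Z_K)+\bigl(\gamma-c(e_0)\bigr)+\sum_{e\in J}\bigl(\gamma-c(e)\bigr).
\end{equation}

Divide the order into \emph{blocks} $B_1,\dots,B_b$, which are the maximal runs of consecutive clients from one cluster. Let $\tau(B_i)$ be the common value of $\tau$ on $B_i$. If $K$ has a big client, that client is unique by Lemma~\ref{lem:forest} and it forms $B_1$. Lemma~\ref{lem:cluster} therefore gives, for every $i\ge2$,
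\begin{equation}\label{eq:blocks}
d(B_i)<\tfrac12,\qquad c(\text{edge entering }B_i)\ge\tau(B_i).
\end{equation}

Put $a_0=0$ and $a_i=a_{i-1}+d(B_i)$, and represent $B_i$ by the interval $(a_{i-1},a_i]$. On this interval define $\varphi(s)=\gamma-\tau(B_i)\ge0$. Then
\begin{equation}\label{eq:phi}
a_b=d(K)\ge\tfrac12,\qquad\int_0^{a_b}\varphi(s)\,ds=\sum_{v\in K}d_v(\gamma-\tau_v).
\end{equation}

\emph{Opening the tour.} We claim that
\begin{equation}\label{eq:first}
\gamma-c(e_0)\le2\int_0^{1/2}\varphi(s)\,ds.
\end{equation}
If $K$ has a big client, then $\varphi=\gamma$ on $(0,1/2]$ and the claim is immediate. Otherwise every cluster meeting $K$ is light, so none contains all of $K$. For each $v\in K$, the cyclic order $Z_K$ then has an edge leaving $Q(v)$. This edge costs at least $\tau_v$, and $e_0$ is a longest edge. Thus $\gamma-c(e_0)\le\varphi(s)$ for every $s$, which proves \eqref{eq:first}.

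\emph{The cuts.} Choose $\theta$ uniformly from $(0,1/2]$. Place a mark at each of the points $\theta+j/2$, $j=1,2,\dots$, that is at most $a_b$. Each block contains at most one mark. For $i\ge2$ this follows from \eqref{eq:blocks}. For $B_1$ it holds because $a_1\le1<\theta+1$.

If a block $B_i$ with $i\ge2$ is marked, cut the edge entering it. If $B_1$ is marked and $b\ge2$, cut the edge leaving it. In the latter case $d(B_1)>1/2$, so $B_1$ is the big client and $\varphi=\gamma$ on its interval.

In both cases, the cut caused by a mark at $s$ contributes at most $\varphi(s)$ to \eqref{eq:cuts}. Since $\varphi\ge0$, charging both marks when they choose the same edge still gives an upper bound. The marks have density two on $(1/2,a_b]$, so
\begin{equation}\label{eq:expected}
\mathbb E\Bigl[\sum_{e\in J}\bigl(\gamma-c(e)\bigr)\Bigr]\le2\int_{1/2}^{a_b}\varphi(s)\,ds.
\end{equation}

\emph{Feasibility.} There are three kinds of segments.
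\begin{itemize}
\item The first segment is either the big client alone or contains no mark. In the second case its demand is less than $\theta+1/2\le1$.
\item A segment starting with a block $B_i$, $i\ge2$, that has a mark at $s$ begins after $s-1/2$, by \eqref{eq:blocks}. It ends before $s+1/2$, since a mark there would start a new segment. Its demand is less than one.
\item Any other segment directly follows a marked block $B_1$ and contains no mark. It lies between $\theta+1/2$ and $\theta+1$, so its demand is less than $1/2$.
\end{itemize}

Every $\theta$ thus gives a feasible consecutive partition. By \eqref{eq:cuts} and \eqref{eq:phi}--\eqref{eq:expected}, its expected cost is at most $c(Z_K)+2\sum_{v\in K}d_v(\gamma-\tau_v)$. The partition found by \eqref{eq:dp} costs no more, and $c(Z_K)\le2c(K)$.
\end{proof}

\subsection{Combining the bounds}

\begin{lemma}\label{lem:total}
Algorithm~1 returns a feasible solution of cost at most $2\Lambda$.
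\end{lemma}

\begin{proof}
The trees partition $V$, and Step~3 respects the capacity. A light tree $K$ can be served by one route, so its routes cost at most $2c(K)+\gamma$. Apply Lemma~\ref{lem:partition} to the heavy trees. Since $\tau_v\le\gamma$ for all $v$, the total cost is at most
\[
2c(F)+\gamma\lambda_F+2\sum_{v\in V}d_v(\gamma-\tau_v)
\le2\int_0^\gamma\lambda(t)\,dt+2\sum_{v\in V}d_v(\gamma-\tau_v)
\le2\Lambda.
\]
The first inequality is Lemma~\ref{lem:forest} with $L=\gamma$, and the second is \eqref{eq:split}.
\end{proof}

\section{Running time and approximation}

\subsection{Running time}

Prim's algorithm finds a minimum spanning tree in $O(n^2)$ time. Sorting and scanning its $n-1$ edges, while maintaining the demand of each tree, fits within the same bound. Steps~1 and~2 take linear time. The dynamic programs run on disjoint client sets and take $O(n^2)$ time in total.

\subsection{Proof of the main theorem}

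\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:lower} and~\ref{lem:total}, the algorithm's cost is at most $2\Lambda\le2\,\lp\le2\,\opt$. In particular, both integrality gaps are at most $2$.

For the lower bound, take $k+1$ colocated clients of demand $1/k$. Two routes are necessary, so $\opt=2\gamma$. Give weight $1/k$ to each of the $k+1$ routes that omit exactly one client. This covers every client exactly once and costs $(1+1/k)\gamma$. Both gaps are therefore at least $2k/(k+1)$ for every $k$.
\end{proof}

\subsection{Arbitrary depot distances}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Sort the clients by $\rho_v=c(r,v)$. For each interval $I$ of this order, run Algorithm~1 on $I$ with $\gamma_I=2\max_{v\in I}\rho_v$. The true length of each resulting route is at most its cost in this uniform instance. A shortest path computation then chooses a partition into intervals of least total uniform cost. This takes $O(n^4)$ time.

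Suppose the depot distances in $I$ differ by a factor of at most $a$. Restrict a route $R\in\mathcal T$ to $I$ by shortcutting. The restricted route has length at most $c(R)$, and its two depot edges have total length at least $\gamma_I/a$. Its uniform cost is therefore at most $a\,c(R)$. By Theorem~\ref{thm:main}, the cost computed for $I$ is at most
\[
2a\sum_{R\in\mathcal T:\ R\text{ meets }I}c(R).
\]
Taking $I=V$ and an optimal $\mathcal T$ gives the bound $2\Gamma\,\opt$.

For the other bound, choose $U$ uniformly from $[0,w)$, and group the clients by the value of $\lfloor(\ln\rho_v-U)/w\rfloor$. The groups are intervals with $a\le e^w$. The expected number of group boundaries within the range of $\ln\rho_v$ on $R$ is $\sigma(R)/w$. Thus $R$ meets at most $1+\sigma(R)/w$ groups in expectation. Summing over the routes bounds the expected cost of this partition as claimed, and the chosen partition costs no more.
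\end{proof}

The argument does not extend to all instances, because clients of tiny demand may lie along the shortest paths from the depot. The same edges of an optimal route then connect those clients and carry the demand beyond them. The forest and the vehicles can no longer be charged to separate parts of the lower bound.

\appendix
\section{Capacitated cycle covering}\label{app:cccp}

In CCCP, a route $R=(v_1,\dots,v_j)$ also pays for the closing edge $v_jv_1$. Write $c(R)$ for the length of this cycle, so that $\mathrm{cost}(R)=\gamma+c(R)$. The route relaxation is \eqref{eq:routelp} with these costs. We assume $\gamma>0$, since otherwise singletons cost nothing.

The algorithm computes $F=\textsc{Forest}(\gamma/2)$. It doubles each light tree into one cycle and applies the next lemma to each heavy tree.

\subsection{Splitting trees}

The following splitting procedure is standard; compare~\cite{LLM,TT}.

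\begin{lemma}\label{lem:treesplit}
The clients of a heavy tree $K$ can be partitioned into at most $2d(K)$ cycles, each of demand at most one, with total length at most $2c(K)$. This takes $O(|K|^2)$ time.
\end{lemma}

\begin{proof}
Root $K$. Using colocated copies of vertices and edges of cost zero, move each client to a leaf and give each node at most two children.

While the remaining demand exceeds one, take a lowest node whose subtree has demand greater than one. This node has two children. Both child subtrees have demand at most one, and one has demand greater than $1/2$. Detach that subtree. When the process stops, the remaining tree is the last piece.

The pieces are edge-disjoint and have demand at most one. Doubling and shortcutting them gives cycles of total length at most $2c(K)$.

If nothing was detached, there is one cycle and $1\le2d(K)$. Suppose $j\ge1$ subtrees were detached. The last of them and the remaining tree together have demand greater than one. Hence $d(K)>1+(j-1)/2$, which gives $j+1<2d(K)$. There are fewer than $|K|$ rounds, and each takes linear time.
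\end{proof}

\subsection{Approximation guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:cccp}]
The running time is $O(n^2)$ as before. By Lemma~\ref{lem:treesplit} and Lemma~\ref{lem:forest} with $L=\gamma/2$, the cost is at most
\begin{equation}\label{eq:cccp}
2c(F)+\gamma\lambda_F+2\gamma\,d(V)\le2\int_0^{\gamma/2}\lambda(t)\,dt+2\gamma\,d(V).
\end{equation}

Fix a feasible cycle $R$, and let $\lambda_R(t)$ be the number of light components of $G_t$ that it meets. If $R$ meets $j\ge2$ components, it leaves each of them at least once, so it has at least $j$ edges of cost greater than $t$. If $R$ lies within one component, then $\lambda_R(t)\le1$, with equality only if $d(R)<1/2$. In either case,
\[
\lambda_R(t)\le|\{e\in R:c(e)>t\}|+2\bigl(1-d(R)\bigr),
\]
where edges are counted with multiplicity. Integrating gives
\[
\int_0^{\gamma/2}\lambda_R(t)\,dt+\gamma\,d(R)\le c(R)+\gamma=\mathrm{cost}(R).
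\]

Let $y$ be feasible for \eqref{eq:routelp}. Every component is met by cycles of total weight at least one, so $\lambda(t)\le\sum_Ry_R\lambda_R(t)$. Also $d(V)\le\sum_Ry_Rd(R)$. The right side of \eqref{eq:cccp} is therefore at most $2\sum_Ry_R\,\mathrm{cost}(R)$.

This proves the approximation ratio and the upper bound on the integrality gap. The colocated instances in the proof of Theorem~\ref{thm:main} give the matching lower bound on the gap.
\end{proof}

\end{document}
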